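\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\Pv}{\mathbf P}
\newcommand{\Ev}{\mathbf E}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\begin{document}

\title[Ballistic behavior and universality]{Ballistic behavior and universality for one-dimensional weakly self-avoiding walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weakly self-avoiding walk on $\Z$ with unbounded steps. For every step distribution with mean zero and finite variance, we prove that the walk has a limiting speed and satisfies a functional central limit theorem when the repulsion $\beta$ is small. As $\beta\to0$, the rescaled free energy, speed and spread converge to the constants of the Edwards model. This proves the universality conjecture for the model under the minimal moment assumption. If the steps have an exponential moment, the limit theorems hold for every $\beta>0$.
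\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the weakly self-avoiding walk on $\Z$, also known as the Domb--Joyce model. It is a model for a polymer in which a random walk pays a penalty for each of its self-intersections. Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ integer-valued random variables under $P$, and let $S_n=\xi_1+\cdots+\xi_n$. For $\beta>0$ define
\[
 H_n=\sum_{i,j=1}^n\ind{S_i=S_j},\qquad Z_n=E[e^{-\beta H_n}],\qquad dQ_n=Z_n^{-1}e^{-\beta H_n}\,dP .
\]
(Counting time $0$ as well gives the law of $(S_{i+1}-S_1)_{0\le i\le n}$ under $Q_{n+1}$, so the choice of convention does not affect our results.) The following assumption is in force throughout.

\begin{asm}\label{var}
The steps have mean zero and variance $\sigma^2\in(0,\infty)$, and their support generates the group $\Z$.
\end{asm}
\noindent To treat large $\beta$ we will add a second assumption.
\begin{asm}\label{expo}
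$E[e^{\lambda|\xi_1|}]<\infty$ for some $\lambda>0$.
\end{asm}

If we divide time into intervals and ignore the intersections between different intervals, the weight $e^{-\beta H_n}$ increases and becomes a product of independent factors. We call this \emph{cutting} the path. It gives $Z_{n+n'}\le Z_nZ_{n'}$, so the free energy $r=r(\beta)=-\lim n^{-1}\log Z_n$ exists and $Z_n\ge e^{-rn}$. Since $H_n\ge n$, with equality for strictly increasing paths, $\beta\le r<\infty$.

The continuum analogue is the Edwards model. Here a Brownian motion $B$ with local times $L_t(x)$ is weighted by $e^{-\widehat H_t}/\widehat Z_t$, where $\widehat H_t=\int L_t(x)^2dx$ and $\widehat Z_t=E[e^{-\widehat H_t}]$. We will use the following results of van der Hofstad, den Hollander and K\"onig.

\begin{thm}[\cite{HHK97a,HHK03a}]\label{edwards}
There are $a^*,b^*,c^*\in(0,\infty)$ such that, as $t\to\infty$, $t^{-1}\log\widehat Z_t\to-a^*$ and the law of $(|B_t|-b^*t)/(c^*\sqrt t)$ in the Edwards model converges to the standard normal law. Moreover, for every $x>0$,
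\begin{equation}\label{ldp}
 \limsup_{t\to\infty}\frac1t\log E\left[e^{-\widehat H_t};\,\big||B_t|-b^*t\big|\ge xt\right]<-a^* .
\end{equation}
\end{thm}

The discrete model has long been conjectured to be universal; see \cite{Hof98,HK01,HHK03b}. That is, under Assumption \ref{var} alone the walk should have a speed and Gaussian fluctuations, and as $\beta\to0$ its free energy, speed and spread should be asymptotic to $a^*\sigma^{-2/3}\beta^{2/3}$, $b^*\sigma^{2/3}\beta^{1/3}$ and $c^*\sigma$. (The spread is the standard deviation in the central limit theorem. Since $c^*\approx0.63$, it does not tend to its value for the free walk.) To our knowledge, the following is what has been proved.
\begin{itemize}
\item For the simple random walk the picture is complete. The law of large numbers is due to Greven and den Hollander \cite{GH93}, the central limit theorem to K\"onig \cite{Kon96}, and the asymptotics as $\beta\to0$ follow from \cite{HH95,HHK97b}. The continuous-time walk is treated in \cite{Liu22}.
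\item For steps that are uniform on a bounded symmetric range, K\"onig \cite{Kon94,Kon96} proved the law of large numbers and the central limit theorem.
\item Under Assumption \ref{expo} and for small $\beta$, Bolthausen \cite{Bol90} showed that $|S_n|$ is of order $n$. Under the same assumption, the scaling of the large deviation rate function was found in \cite{HHK03b}. This gives the asymptotics of the free energy and confines $|S_n|/n$ to a window of width $o(\beta^{1/3})$ around the predicted speed. It gives neither the existence of the speed nor information on the spread.
\end{itemize}

\subsection{Main Results}
Our first result gives the speed and the fluctuations for fixed $\beta$. We do not assume that the steps are symmetric, so we must allow for one direction to be preferred.

\begin{thm}\label{main}
There is a $\beta_0>0$ such that the following holds for all $\beta\in(0,\beta_0)$. Under Assumption \ref{expo} it holds for all $\beta>0$. The sequence $e^{rn}Z_n$ is bounded, and there is a non-empty set $\cD(\beta)\subset\{-1,1\}$ with $Q_n(\operatorname{sgn}S_n\in\cD(\beta))\to1$. For each $s\in\cD(\beta)$ we have $\liminf_n Q_n(sS_n>0)>0$, and there are $v_s(\beta),\sigma_s(\beta)\in(0,\infty)$ such that, under $Q_n(\,\cdot\,|\,sS_n>0)$,
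\begin{equation}\label{fclt}
 \left(\frac{sS_{\lfloor nt\rfloor}-v_s(\beta)nt}{\sigma_s(\beta)\sqrt n}\right)_{0\le t\le1}\Longrightarrow(B_t)_{0\le t\le1}.
\end{equation}
If the steps are symmetric, then $\cD(\beta)=\{-1,1\}$ and the constants do not depend on $s$.
\end{thm}

The second result identifies the weak interaction limit.

\begin{thm}\label{univ}
As $\beta\to0$, with $s\in\cD(\beta)$,
\[
 \frac{r(\beta)}{\beta^{2/3}}\to a^*\sigma^{-2/3},\qquad
 \frac{v_s(\beta)}{\beta^{1/3}}\to b^*\sigma^{2/3},\qquad
 \sigma_s(\beta)\to c^*\sigma .
\]
Moreover, \eqref{fclt} remains true if $\beta=\beta_n\to0$, $n\beta_n^{2/3}\to\infty$ and $s\in\cD(\beta_n)$.
\end{thm}

\begin{rem}
We do not treat large $\beta$ without Assumption \ref{expo}, nor the strictly self-avoiding walk. A recent numerical study of the latter with long-range steps is \cite{ZLH26}.
\end{rem}

The next example shows that under Assumption \ref{var} alone the speed need not be the unique positive zero of a rate function, so that the large deviation approach of \cite{HHK03b} is not available.

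\begin{ex}
Let the steps be symmetric with $P(\xi_1=x)\ge c|x|^{-4}$ for $x\neq0$, let $\beta<\beta_0$, and write $v=v_1(\beta)$. Fix $x>0$ and take $n$ even. Ask that each half of the path, after its first step, stays within $xn$ of a line of slope $v$, that $\xi_1=1$, and that $\xi_{n/2+1}=-\lceil(v+4x)n\rceil$. For large $n$ the two halves are then disjoint and $|S_n|\le7xn$. Since $Z_n\le Z_{n/2}^2$, Theorem \ref{main} gives $Q_n(|S_n|\le7xn)\ge c'n^{-4}$. Thus a single long step slows the walk down at polynomial cost.
\end{ex}

\subsection{Comparison with excited random walks}
We share the use of regeneration times and an implicit equation with Peterson's study of excited random walks \cite{Pet12}. There the self-interaction is removed by passing to the i.i.d.\ cycles between regeneration times. Exponential rates are found, as in \cite{NN87}, by setting the generating function of one cycle equal to one, and the speed is a ratio of two cycle means. The cycles have heavy tails, so it must be shown separately that this equation has a root, and slowdowns are estimated by large deviations for heavy-tailed sums. Each of these steps has a counterpart below.

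The regeneration times of \cite{Pet12} are the zeros of a branching process with migration, which exists only for nearest-neighbor walks. The continuum version of that process appears, through the Ray--Knight theorem, in one step of the proof of Lemma \ref{badI}. Our regeneration times are built from cone times, as in the Ornstein--Zernike theory of polymers pulled by a force \cite{IV08}, together with the splitting technique of \cite{AN78,Num78}. Cutting the path on the time scale $\beta^{-2/3}$ is taken from \cite{Bol90,HHK03b}, and the insertion of loops in Section \ref{expsec} is modeled on Kesten's pattern theorem \cite{Kes63}.

The main new difficulty is a circularity. To show that long steps are rare under $Q_n$ we need $e^{rn}Z_n$ to be bounded, and to bound $e^{rn}Z_n$ we need long steps to be rare. We prove both together by induction on $n$. This is possible because the constants in our slowdown estimate do not depend on the threshold that defines ``long''.

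\subsection{Outline}
Section \ref{regsec} constructs the regeneration times. Section \ref{slowsec} shows that, unless long steps intervene, it is exponentially costly not to regenerate. In Section \ref{rootsec} we add the long steps, solve the renewal equation, and bound the second moments of a cycle. Theorems \ref{main} and \ref{univ} are proved in Section \ref{limsec}.

\section{A related renewal process}\label{regsec}

In this section we divide the path into blocks and decompose its weight at certain block boundaries.

Fix a block length $m$ and a unit of distance $h$. A path with $n$ steps has $k=\lceil n/m\rceil$ blocks, block $j$ consisting of the times $(j-1)m<i\le\min(jm,n)$. All blocks except possibly the last are \emph{full}. Let $X:[0,k]\to\R$ interpolate linearly between the values $X(i/m)=S_i/h$ and be constant on $[n/m,k]$. Set
\begin{gather*}
 Y_j=X(j)-X(j-1),\qquad R_j=\max_{[j-1,j]}X-\min_{[j-1,j]}X,\\
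 \ell_j(y)=\sqrt{\beta h}\;\#\{i\text{ in block }j:\,S_i=\lfloor hy\rfloor\}.
\end{gather*}
With the norm of $L^2(\R)$ we have $\beta H_n=\|\ell_1+\cdots+\ell_k\|^2$. We call $\|\ell_j\|^2$ the \emph{energy} of block $j$. Let $W_n$ be the measure with density $e^{-\|\ell_1+\cdots+\ell_k\|^2}$ with respect to $P$; its total mass is $Z_n$. We consider two choices of $m$, $h$ and of two further parameters $\alpha$, $M$.

\smallskip\noindent\textbf{Case I:} $\beta$ is small. For a large constant $T$ take
\[
 m=\lceil T(\sigma/\beta)^{2/3}\rceil,\qquad h=b^*T\sigma(\sigma/\beta)^{1/3},\qquad \alpha=a^*T.
\]
We include the Edwards model in this case and give it the label $\beta=0$. For it we take $m=T$ and $h=b^*T$, restrict $n$ to multiples of $T$, and set $X(t)=B_{Tt}/h$, $\ell_j(y)=\sqrt h\,(L_{jT}-L_{(j-1)T})(hy)$ and $Z_n=\widehat Z_n$. We fix $M>(a^*+1)T$ that is not an atom of the law of $\widehat H_T$.

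\smallskip\noindent\textbf{Case II:} Assumption \ref{expo} holds and $\beta>0$ is fixed. For a large integer $m$ take
\[
 h=\frac{\beta m}{2(r+1)},\qquad \alpha=rm,\qquad M=(r+1)m.
\]

In Case I constants never depend on $\beta$. The phrase ``for small $\beta$'' includes $\beta=0$, and is to be ignored in Case II.

\begin{lem}\label{inv}
In Case I, fix $T$ and $k$ and let $n=km$. As $\beta\to0$, the law of $(X,\ell_1,\ldots,\ell_k)$ under $P$ converges weakly on $C[0,k]\times L^2(\R)^k$ to its law for $\beta=0$. Also, the laws of $R_1^2$, $\beta\in[0,1]$, are uniformly integrable.
\end{lem}
\begin{proof}
This is a form of the classical invariance principle for local times. Let $\Phi(u)=\sum_ie^{\mathrm iuS_i}$, summed over block $j$, and let $\psi(u)=\int_0^1e^{\mathrm iux}dx$. The Fourier transform of $\ell_j$ is $\widehat\ell_j(w)=\sqrt{\beta/h}\,\Phi(w/h)\psi(w/h)$, and $m^2\beta/h\to T/b^*$. By Donsker's theorem the $\widehat\ell_j$ converge in law, locally uniformly and jointly with $X$, to $\sqrt{T/b^*}\int_{j-1}^je^{\mathrm iwX(t)}dt$. This is $\widehat\ell_j(w)$ for $\beta=0$. It remains to control the high frequencies. By Plancherel's and Parseval's identities,
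\[
 \int_{|w|>w_0}|\widehat\ell_j|^2dw=\beta\int_{w_0/h<|u|\le\pi}|\Phi|^2du+\beta\int_{|u|\le w_0/h}|\Phi|^2(1-|\psi|^2)\,du .
\]
Since $|\Phi|\le m$, the last term tends to $0$ with $\beta$. If $\varphi$ is the characteristic function of $\xi_1$, summing a geometric series and using Assumption \ref{var} gives $E|\Phi(u)|^2\le6m/|1-\varphi(u)|\le Cm/u^2$ on $[-\pi,\pi]$. So the first term has expectation at most $2C\beta mh/w_0$. As $\beta mh$ is bounded, the convergence follows.

The variables $S_m^2/m$ are uniformly integrable. Doob's $L^2$ inequality for the submartingales $(|S_i|-x\sqrt m)_+$ transfers this to $\max_{i\le m}S_i^2/m$, and hence to $R_1^2$.
\end{proof}

\subsection{Regeneration structure}
We give the definitions for the direction $s=1$; for $s=-1$ replace $X$ by $-X$. A run of consecutive blocks is regarded as a path by translating it to start at $0$. A path with $k$ blocks is \emph{outgoing} if its first block has energy at most $M$ and
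\begin{equation}\label{cone}
 X(j)\ge\frac j2\quad\text{and}\quad\min_{[j-1,j]}X\ge\frac{j-1}2-\frac15,\qquad1\le j\le k.
\end{equation}
It is \emph{incoming} if its last block is full and has energy at most $M$, and $t\mapsto X(k)-X(k-t)$ satisfies \eqref{cone}. Both classes are closed under concatenation. The first blocks of an outgoing path form an outgoing path, and the last blocks of an incoming path form an incoming path.

An integer $0<t<k$ is a \emph{cone time} if the first $t$ blocks form an incoming path and the others form an outgoing path. A path that is incoming, is outgoing, or has a cone time in direction $s$ satisfies $sX(k)\ge k/2$, so it has no cone time in direction $-s$.

If $t$ is a cone time and $i\le t<j$, then block $j$ lies at least $(j-i-1)/2-2/5$ beyond block $i$. This is positive unless $j=i+1$. Therefore
\begin{equation}\label{split}
 \Big\|\sum_{j\le k}\ell_j\Big\|^2=\Big\|\sum_{j\le t}\ell_j\Big\|^2+\Big\|\sum_{j>t}\ell_j\Big\|^2+J_t,\qquad J_t=2\langle\ell_t,\ell_{t+1}\rangle\in[0,2M].
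\end{equation}
Let $\delta=e^{-2M}$. Given the path, mark each cone time $t$ independently with probability $\delta e^{J_t}\in[\delta,1]$, and call the marked times \emph{regeneration times}. From now on $W_n$ and $Q_n$ are measures on marked paths. A marked path without regeneration times is a \emph{head} if it is incoming, a \emph{tail} if it is outgoing, and a \emph{cycle} if it is both.

\begin{lem}\label{decomp}
Splitting at the regeneration times is a bijection between marked paths with $p\ge1$ regeneration times in direction $s$ and sequences made of a head, $p-1$ cycles and a tail in direction $s$. It takes $W_n$ to $\delta^p$ times the product of the measures $W$ of the parts.
\end{lem}
\begin{proof}
By the closure properties above, the junctions of such a sequence are cone times, and a time inside one of the parts is a cone time of that part exactly when it is a cone time of the whole path. Its marking probability is the same in both. At a junction $t$, the factor $e^{-J_t}$ from \eqref{split} and the marking probability multiply to $\delta$.
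\end{proof}

For $z>0$ let $\Pv^s_z$ be the measure on cycles in direction $s$ that equals $\delta z^kW_{km}$ on cycles with $k$ blocks. Let $F_s(z)$ be its total mass and $\tau$ the number of blocks of a cycle. Let $u_j=u^s_j(z)$ be the total mass, under the product measures, of the finite sequences of cycles with $j$ blocks in all, with $u_0=1$. Then $\sum_ju_j=\sum_{p\ge0}F_s(z)^p$, and $u_j\le1$ if $F_s(z)\le1$. Set
\[
 N_k=\sup\{W_n(\text{no regeneration}):\lceil n/m\rceil=k\}.
\]
Lemma \ref{decomp} gives
\begin{equation}\label{renewal}
 z^kW_n(\text{there is a regeneration in direction }s)=\sum_{i+j+i'=k}g_i\,u^s_j\,g'_{i'},
\end{equation}
where $i,i'\ge1$, $g_i=\delta z^iW_{im}(\text{head})$ and $g'_{i}=z^{i}W_{n-(k-i)m}(\text{tail})$. Both $g_i$ and $g_i'$ are at most $z^iN_i$. Similarly, concatenation is injective on sequences of cycles, and
\begin{equation}\label{concat}
 \text{the image of the sequences with $j\ge1$ blocks is a restriction of }\delta z^jW_{jm}.
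\end{equation}

\section{Slowdowns}\label{slowsec}

In this section we bound the weight of paths that do not regenerate. Call block $j$ \emph{poor} if $R_j<9/10$ or $\|\ell_j\|^2>M$. We measure the slowdown of a path by
\[
 D=\sum_{j\le k}R_j-|X(k)|+\#\{\text{poor blocks}\}.
\]

\begin{lem}\label{manycones}
If $D\le k/20$, then there are at least $k/2-1$ cone times.
\end{lem}
\begin{proof}
Suppose $X(k)\ge0$ and let $D_j=R_j-Y_j+\ind{j\text{ poor}}\ge0$, so that $D=\sum_jD_j$. Consider the times $t$ for which $D_{t+1}+\cdots+D_{t+i}>i/5$ for some $i$. Working from left to right we can cover them by disjoint intervals $[t,t+i)$ of this kind, so there are at most $5D$ of them. The same holds for the sums $D_{t-i+1}+\cdots+D_t$. Let $0<t<k$ be one of the remaining times, of which there are at least $k/2-1$. Blocks $t$ and $t+1$ are not poor. For all $j$ we have $Y_j\ge9/10-D_j$ and $\min_{[j-1,j]}X\ge X(j-1)-D_j$. Hence
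\[
 X(t+i)-X(t)\ge\frac{7i}{10},\qquad\min_{[t+i-1,t+i]}X-X(t)\ge\frac{7(i-1)}{10}-\frac15 ,
\]
and the path after $t$ is outgoing. In the same way the path before $t$ is incoming.
\end{proof}

Fix $\e=10^{-3}$. For $K\ge2$ we record the long blocks by
\[
 \Lambda_j=(1+R_j)\ind{R_j>K},\qquad\Gamma=\sum_{j\le k}\Lambda_j .
\]

\begin{prop}\label{slow}
Let $T$ (in Case I) or $m$ (in Case II) be large enough. There is a constant $A$, not depending on $K$, such that for each $K\ge2$, for small $\beta$ (depending on $K$) and all $n$,
\[
 W_n(D>k/20,\ \Gamma\le\e k)\le Ae^{-(\alpha+1)k}.
\]
\end{prop}

In each case we will divide the blocks into good and bad ones, the last block always being declared bad. Good blocks will not be poor and will have $R_j$ bounded by a constant. It is then enough to obtain the bound of Proposition \ref{slow} for the paths with $\Gamma\le\e k$ that violate one of the inequalities
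\begin{equation}\label{two}
 \sum_{j\text{ bad}}(1+R_j)\le2\e k,\qquad\max X-\min X\ge\sum_{j\text{ good}}R_j-5\e k .
\end{equation}
To see this, note first that $W_n\le P$, so we may assume that $k$ is large. If the minimum and the maximum of $X$ occur in blocks $i<i'$, then $\max X-\min X\le R_i+R_{i'}+\sum_{i<j<i'}Y_j$. Using $R_j-Y_j\le2R_j$ for $j\notin(i,i')$, we obtain
\[
 \sum_jR_j-|X(k)|\le2\Big(\sum_jR_j-(\max X-\min X)\Big)+4\max_jR_j .
\]
This also holds if $i>i'$, by symmetry, and it is immediate if $i=i'$. Under \eqref{two} and for large $k$ we have $\max_jR_j\le2\e k$, and so $D\le(14+8+2)\e k\le k/20$.

\subsection{Weak repulsion}
In Case I let $G_j=\{y:\ell_j(y)^2>\gamma T\}$, where $\gamma>0$ is chosen below. A full block is \emph{good} if
\[
 |Y_j|>1-\e,\qquad R_j<1+\e,\qquad\|\ell_j\|^2<M,\qquad|G_j|>1-2\e .
\]
The Lebesgue measure $|G_j|$ is lower semicontinuous in $\ell_j\in L^2(\R)$, so these conditions define an open set. In estimates for a single block, ``bad'' means that one of them fails.

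\begin{lem}\label{badI}
There are $\gamma,c>0$ such that, for $\beta=0$ and all large $T$, $W_T(\mathrm{bad})\le e^{-(a^*+c)T}$.
\end{lem}
\begin{proof}
The first condition is handled by \eqref{ldp}, and the third by $M>(a^*+1)T$.

For the second, divide $[0,T]$ into $q$ equal intervals. If $q$ is a large constant, the probability that $B$ oscillates by more than $\e b^*T/4$ on one of them is at most $e^{-(a^*+1)T}$. Otherwise $R_1\ge1+\e$ forces $|B_{t'}-B_t|\ge(1+\e/2)b^*(t'-t)$ for two division points $t<t'$. Cutting at $t$ and $t'$ and applying Theorem \ref{edwards} bounds the weight of this event by $e^{-(a^*+c)T}$ for some $c>0$.

Finally, suppose that $Y_1>1-\e$ and $|G_1|\le1-2\e$; the case $Y_1<-(1-\e)$ is symmetric. Let $t_i$ be the hitting time of $i$ by $B$, and let
\[
 \Theta_i=\big|\{x\in(i,i+1):L_{t_{i+1}}(x)-L_{t_i}(x)\le\sqrt{\gamma/b^*}\}\big| .
\]
These variables are i.i.d.\ with values in $[0,1]$, and on our event the first $\lfloor(1-\e)b^*T\rfloor$ of them sum to at least $\e b^*T-1$. By the first Ray--Knight theorem, $(L_{t_1}(1-x))_{0\le x\le1}$ is a two-dimensional squared Bessel process, which is positive for $x>0$. Thus $\Theta_0\to0$ a.s.\ as $\gamma\to0$. Given $y>0$ we can therefore choose $\gamma$ with $E[e^{y\Theta_0}]\le2$, and then the event has probability at most $e^{-y(\e b^*T-1)}2^{b^*T}$. It remains to take $y$ large.
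\end{proof}

\begin{proof}[Proof of Proposition \ref{slow} in Case I]
For $\beta=0$ and $T\ge1$ we have $E[e^{T(1+R_1)}]\le e^{CT}$. By H\"older's inequality and Lemma \ref{badI}, if $\theta>0$ is small then for all large $T$
\begin{equation}\label{holder}
 W_T[e^{\theta T(1+R_1)};\,\mathrm{bad}]\le e^{\theta CT-(1-\theta)(a^*+c)T}\le e^{-a^*T}\le\widehat Z_T .
\end{equation}
Fix $T$ so large that also $3\widehat Z_Te^{-\min(\theta,2\gamma)\e T}\le e^{-\alpha-1}$.

Let $U_j=(1+R_j)\ind{j\text{ bad},\,R_j\le K}$. For a single full block, $e^{-\|\ell_1\|^2+\theta TU_1}$ is bounded and upper semicontinuous. So Lemma \ref{inv} and \eqref{holder} give $Z_m\le W_m[e^{\theta TU_1}]\le3\widehat Z_T$ for small $\beta$. For the last block of a path they give $E[e^{\theta TU_k}]\le E[e^{\theta T(1+\min(R_1,K))}]\le2e^{CT}$, where $R_1$ refers to a full block. Cutting between all blocks,
\[
 W_n\Big(\sum_jU_j>\e k\Big)\le2e^{CT}(3\widehat Z_T)^{k-1}e^{-\theta\e Tk}.
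\]
Outside this event, $\Gamma\le\e k$ implies the first inequality in \eqref{two}.

Next let $O=\sum_{i<j}|G_i\cap G_j|$. Since $\|\sum_j\ell_j\|^2\ge\sum_j\|\ell_j\|^2+2\gamma TO$,
\[
 W_n(O>\e k)\le(3\widehat Z_T)^{k-1}e^{-2\gamma\e Tk}.
\]
For small $\beta$ all the $G_j$ lie in $[\min X,\max X+1]$. If $O\le\e k$, Bonferroni's inequality gives
\[
 \max X-\min X+1\ge\sum_{j\text{ good}}|G_j|-\e k\ge\sum_{j\text{ good}}R_j-4\e k,
\]
which implies the second inequality in \eqref{two} for large $k$.
\end{proof}

\subsection{Steps with an exponential moment}\label{expsec}
In Case II let $d$ be a large integer and let $\cA\subset\Z$. A full block is \emph{good} with respect to $\cA$ if
\begin{enumerate}
\item[(a)] its energy is at most $M$;
\item[(b)] its steps of size greater than $d$ have total size at most $\e h$;
\item[(c)] $S_i$ is within distance $2d$ of $\cA$ for at most $\e h/d$ of its times $i$.
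\end{enumerate}
Let $V=\#\{1\le i\le m:S_i\in\cA\}$ and $dW^{\cA}=e^{-2\beta V}dW_m$.

\begin{lem}\label{badII}
There are $d$ and $c>0$ such that $\sup_{\cA}W^{\cA}(\mathrm{bad})\le e^{-(r+c)m}$ for all large $m$.
\end{lem}
\begin{proof}
In this proof constants do not depend on $m$ or $\cA$; note that $h/m$ is a constant. The paths violating (a) have weight at most $e^{-(r+1)m}$.

For (b), let $x=\lambda\e h/(4m)$ and choose $C$ with $Z_n\le Ce^{-(r-x)n}$ for all $n\ge0$. Expand the product below, and in each term cut the path before and after the selected steps. If $d$ is large this gives
\[
 W_m\Big[\prod_{i\le m}\big(1+e^{\lambda|\xi_i|}\ind{|\xi_i|>d}\big)\Big]
 \le Ce^{-(r-x)m}\big(1+Ce^rE[e^{\lambda|\xi_1|};|\xi_1|>d]\big)^m\le Ce^{-(r-2x)m}.
\]
When (b) fails the product is at least $e^{4xm}$. So this event has weight at most $Ce^{-(r+2x)m}$.

Suppose now that (a) holds and (c) fails, and put $\e'=\e h/(2dm)$. The random walk is irreducible and recurrent, so there is a loop of positive probability from $0$ to $0$ that visits every site of $[-2d,2d]$. Say it has $p$ steps and stays in $[-d',d']$. By the Cauchy--Schwarz inequality and (a), the number of pairs $i,i'$ with $|S_i-S_{i'}|\le2d'$ is at most $(4d'+1)H_m=O(m)$. Hence, for a constant $M'$, at least $\e'm$ times $i$ have $S_i$ within distance $2d$ of $\cA$ and have at most $M'$ such partners $i'$.

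Choose $q$ of these times and insert the loop at each. The new path has $m+qp$ steps, its probability is multiplied by the $q$-th power of a constant, and $H$ increases by at most $2qpM'+qp^2M'$. If $V<q$, the new path visits $\cA$ at most $q(p+1)$ times, and each inserted loop contains one of these visits. The starting times of the loops thus lie in a set of at most $qp(p+1)$ times determined by the new path, which therefore arises in at most $2^{qp(p+1)}$ ways. It follows that, for a constant $C'\ge1$,
\[
 \Big(\frac{\e'm}{q}\Big)^qW_m(\text{(a) holds, (c) fails},\ V<q)\le(C')^qZ_{m+qp}\le(C')^qZ_m .
\]
With $q=\lfloor\e'm/(2C')\rfloor$ we get $W^{\cA}(\text{(a) holds, (c) fails})\le(2^{-q}+e^{-2\beta q})Z_m$. Since $Z_m=e^{-rm+o(m)}$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slow} in Case II]
Call block $j<k$ good if it is good with respect to the set of sites visited by the earlier blocks. By (a) and the Cauchy--Schwarz inequality a good block visits at least $2h$ sites, so it is not poor when $m$ is large. By (b), $R_j\le dm/h+\e$.

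Let $U_j=(1+R_j)\ind{j\text{ bad}}$. Assumption \ref{expo} gives $E[e^{\lambda h(1+R_1)}]\le e^{Cm}$. As in \eqref{holder}, Lemma \ref{badII} then gives a $\theta>0$ with $\sup_{\cA}W^{\cA}[e^{\theta\lambda hU_1}]\le2Z_m$ for all large $m$. Each visit to a site of an earlier block adds at least $2$ to $H_n$. Integrating out the blocks from the last to the first, we therefore get
\[
 W_n\Big(\sum_jU_j>2\e k\Big)\le e^{Cm}(2Z_m)^{k-1}e^{-2\theta\lambda h\e k},
\]
which is at most $Ae^{-(\alpha+1)k}$ if $m$ is large.

The second inequality in \eqref{two} always holds. Indeed, by (b) the steps of size at most $d$ in a good block $j$ cross at least $hR_j-\e h$ distinct edges of $\Z$. By (c), at most $\e h$ of these were crossed by a step of size at most $d$ in an earlier block. So $\max X-\min X\ge\sum_{j\text{ good}}(R_j-2\e)$.
\end{proof}

From now on $T$ (in Case I) or $m$ (in Case II) is fixed and large.

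\begin{cor}\label{noreg}
There are $\kappa>0$ and $A$, not depending on $K$, such that for each $K\ge2$, for small $\beta$ and all $n$,
\[
 W_n(\text{no regeneration},\ \Gamma\le\e k)\le Ae^{-(\alpha+2\kappa)k}.
\]
\end{cor}
\begin{proof}
In Case II, and for $\beta=0$, we have $k^{-1}\log Z_{km}\to-\alpha$. So $Z_{k_0m}<e^{-(\alpha-\delta/4)k_0}$ for some $k_0$, and by Lemma \ref{inv} this persists for small $\beta$. Cutting gives $Z_n\le Ce^{-(\alpha-\delta/4)k}$ for all $n$. By Lemma \ref{manycones}, the paths with $D\le k/20$ and no regeneration have weight at most $(1-\delta)^{k/2-1}Z_n$. Together with Proposition \ref{slow}, this proves the claim with $\kappa=\delta/8$.
\end{proof}

\section{The renewal equation}\label{rootsec}

In this section we solve $F_s(z)=1$ and show that the resulting law of a cycle has second moments. With $A$ and $\kappa$ from Corollary \ref{noreg}, define
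\[
 \bar z=e^{\alpha+\kappa},\qquad A_1=1+A\sum_{k\ge1}e^{-\kappa k},\qquad C_0=A_1+2A_1^2,\qquad C_1=C_0\bar z .
\]
These constants do not depend on $K$, which we now choose. Let $\Lambda$ be $\Lambda_1$ for a full block, and let $\eta=E[\Lambda^2]$; in Case I take the supremum over $\beta\in[0,1]$. Then $\eta\to0$ as $K\to\infty$, by Lemma \ref{inv} in Case I. Also $P(\Lambda>0)\le E[\Lambda]\le\eta$. For $l\ge1$ put $y_l=\e l/16$ and
\[
 \rho_l=C_1^2\,l\,P(\Lambda>y_l)+\min\{C_1^2\,l\eta,\ 3C_1y_l^{-3}\},\qquad\zeta_j=4j\rho_{4j}.
\]
Call $j$ \emph{dyadic} if $j\in\{1,2,4,\ldots\}$. Both $\sum_llP(\Lambda>y_l)$ and $\sum_{l\text{ dyadic}}l^2P(\Lambda>y_l)$ are $O(\eta)$. Using dominated convergence for the remaining terms, we can fix $K$ so that
\begin{equation}\label{Kchoice}
 16C_1\eta\le\e,\qquad\sum_{l\ge1}\rho_l\le1,\qquad\sum_{j\text{ dyadic}}\zeta_j\le\frac18 .
\end{equation}
By the uniform integrability of $\Lambda^2$, both series converge uniformly in $\beta$.

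The next lemma is a version of the Fuk--Nagaev inequality \cite{FN71} for the measures $W_n$.

\begin{lem}\label{heavy}
Let $0<z\le\bar z$ and suppose that $z^jZ_{jm}\le C_0$ for $0\le j<k$. If $\lceil n/m\rceil=k$ and $l\ge k$, then $z^kW_n(\Gamma>\e l/4)\le\rho_l$.
\end{lem}
\begin{proof}
Let $I$ be a set of blocks and let $f\ge0$ be non-decreasing. Removing $I$ and the last block leaves at most $|I|+1$ runs of fewer than $k$ full blocks. Cutting therefore gives
\begin{equation}\label{dom}
 z^kW_n\Big[\prod_{j\in I}f(\Lambda_j)\Big]\le C_1\big(C_1E[f(\Lambda)]\big)^{|I|}.
\end{equation}
Write $y=y_l$. Taking $|I|=1$ shows that $z^kW_n(\max_j\Lambda_j>y)\le C_1^2lP(\Lambda>y)$ and $z^kW_n(\Gamma>0)\le C_1^2l\eta$. If $y\le1$ the first bound suffices, since $\Lambda_j>1$ whenever it is non-zero.

If $y>1$, let $t=(\log y)/y$ and $f(x)=e^{t\min(x,y)}-1$. Then $f(x)\le tx+x^2e^{ty}/y^2$, so \eqref{Kchoice} gives $kC_1E[f(\Lambda)]\le lC_1\eta(1+\log y)/y\le1+\log y$. Summing \eqref{dom} over all $I$ and applying Markov's inequality,
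\[
 z^kW_n\Big(\sum_j\min(\Lambda_j,y)>4y\Big)\le y^{-4}C_1e^{1+\log y}\le3C_1y^{-3}.\qedhere
\]
\end{proof}

Define
\[
 z_\beta=\sup\{z\le\bar z:\,F_1(z)\le1\text{ and }F_{-1}(z)\le1\},\qquad\cD(\beta)=\{s:F_s(z_\beta)=1\}.
\]
By monotone convergence $F_{\pm1}(z_\beta)\le1$.

\begin{prop}\label{root}
For small $\beta$ the set $\cD(\beta)$ is not empty, and for all $k\ge1$
\begin{equation}\label{bounds}
 1\le z_\beta^kZ_{km}\le C_0,\qquad z_\beta^kN_k\le Ae^{-\kappa k}+\rho_k .
\end{equation}
In particular $z_\beta=e^{rm}$ when $\beta>0$. In Case I, $z_\beta\to z_0=e^\alpha$ as $\beta\to0$.
\end{prop}
\begin{proof}
Write $z=z_\beta$. We prove the upper bounds by induction. Suppose that $z^jZ_{jm}\le C_0$ for $j<k$. Corollary \ref{noreg} and Lemma \ref{heavy} give $z^jN_j\le Ae^{-\kappa j}+\rho_j$ for $j\le k$, so $\sum_{j\le k}z^jN_j\le A_1$. Since $u^s_j\le1$, \eqref{renewal} gives $z^kZ_{km}\le A_1+2A_1^2=C_0$, which closes the induction.

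In Case II, and for $\beta=0$, we have $\bar z^kZ_{km}>C_0$ for some $k$. By Lemma \ref{inv} this persists for small $\beta$, and thus $z<\bar z$.

Suppose that $z^kZ_{km}<1$ for some $k$. By submultiplicativity, $\sum_j\tilde z^jZ_{jm}<\infty$ for some $\tilde z>z$. Then both $F_s$ are continuous at $z$. Also $\sum_ju^s_j(z)<\infty$ by \eqref{concat}, so $F_s(z)<1$ for both $s$. This contradicts the definition of $z_\beta$ and proves the lower bound. In particular $\sum_kz^kZ_{km}=\infty$. By \eqref{renewal} and the summability of $z^kN_k$, we get $\sum_ju_j^s=\infty$ for some $s$. That is, $F_s(z)=1$.

Finally, in Case I, \eqref{bounds} and Lemma \ref{inv} show that each limit point $x$ of $z_\beta/z_0$ satisfies $C_0^{-1}\le x^k\le C_0$ for all $k$. So $x=1$.
\end{proof}

\subsection{Moments of a cycle}
For $s\in\cD(\beta)$, $\Pv=\Pv^s_{z_\beta}$ is a probability measure; we write $\Ev$ for its expectation. The bound on $N_k$ in \eqref{bounds} is merely summable, so it misses the second moment of $\tau$ by a factor $k^2$. We gain this factor by attaching further cycles to both ends of an exceptional one. Let $\Delta=\sum_{j\le\tau}R_j$.

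\begin{prop}\label{moments}
For small $\beta$ and $s\in\cD(\beta)$, the laws of $(\tau+\Delta)^2$ under $\Pv$ are uniformly integrable.
\end{prop}
\begin{proof}
In this proof $i$ and $j$ are dyadic. Call a cycle \emph{$j$-heavy} if $\tau<2j$ and $\Gamma>\e j$. Let $\pi_j$ be the probability of this, and let $q_j=\Ev[\min(\tau/j,1)]$. We first show that
\begin{equation}\label{pij}
 \pi_j\le2q_j^2\zeta_j .
\end{equation}
Take i.i.d.\ cycles. Let $\iota$ be the first index at which their total length is at least $j$, let $\iota'$ be the index of the first $j$-heavy cycle, and let $p=\Pv(\iota'\le\iota)$. Wald's identity gives
\[
 u_0+\cdots+u_{j-1}=\Ev[\iota]\ge1/q_j,\qquad p=\pi_j\Ev[\min(\iota,\iota')],\qquad q_j\Ev[\min(\iota,\iota')]\ge1-p .
\]
On $\{\iota'\le\iota\}$, follow the first $\iota'$ cycles by any sequence of cycles of total length less than $j$. The result has fewer than $4j$ blocks and has $\Gamma>\e j$, and it determines $\iota'$. Hence \eqref{concat} and Lemma \ref{heavy} with $l=4j$ give
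\[
 \frac p{q_j}\le\sum_{k<4j}z_\beta^kW_{km}(\Gamma>\e j)\le\zeta_j .
\]
In particular $p\le1/2$, so $\pi_j\le pq_j/(1-p)\le2q_j^2\zeta_j$. This is \eqref{pij}.

By Corollary \ref{noreg}, $\Pv(\tau=k,\,\Gamma\le\e k)\le Ae^{-\kappa k}$. Any other cycle with $i\le\tau<2i$ is $i$-heavy. Therefore
\begin{equation}\label{tails}
 \Pv(\tau\ge j\text{ or }\Gamma>\e j)\le Ce^{-\kappa j}+2\sum_{i\ge j}q_i^2\zeta_i\le Ce^{-\kappa j}+\frac{q_j^2}4 .
\end{equation}
Since $2q_{2j}\le q_j+\Pv(\tau\ge j)$, it follows that
\[
 2q_{2j}\le q_j(1+q_j/4)+Ce^{-\kappa j}.
\]
Using $q_j\le1$ in the parentheses shows that $\sum_jq_j$ is bounded by a constant. Multiplying the recursion by $j$ and iterating then shows that $jq_j$ is bounded by a constant. We insert this in the first inequality of \eqref{tails} and find
\[
 \sum_{j\ge j_0}j^2\,\Pv(\tau\ge j\text{ or }\Gamma>\e j)\le C\sum_{j\ge j_0}\big(j^2e^{-\kappa j}+\zeta_j\big).
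\]
The right side tends to $0$ as $j_0\to\infty$, uniformly in $\beta$. Since $\Delta\le K\tau+\Gamma$, the proposition follows.
\end{proof}

\section{Limit theorems for the walk}\label{limsec}

In this section we pass from the cycles back to the walk. For $s\in\cD(\beta)$ let $Y=sX(\tau)$ be the displacement of a cycle, and define
\[
 \mu=\Ev[\tau],\qquad\nu=\frac{\Ev[Y]}{\mu}\ge\frac12,\qquad\chi^2=\frac{\Ev[(Y-\nu\tau)^2]}{\mu}.
\]
By symmetry $\cD(0)=\{-1,1\}$, and the values $\mu_0,\nu_0,\chi_0$ for $\beta=0$ do not depend on $s$.

\begin{lem}\label{conv}
In Case I, as $\beta\to0$ with $s\in\cD(\beta)$, the law of $(\tau,Y)$ converges to its law for $\beta=0$, and $(\mu,\nu,\chi)\to(\mu_0,\nu_0,\chi_0)$.
\end{lem}
\begin{proof}
On cycles with $k$ blocks, the density of $\Pv$ with respect to $P$ is
\[
 \delta z_\beta^k\,e^{-\|\ell_1+\cdots+\ell_k\|^2}\,\ind{\text{incoming and outgoing}}\prod_{t\text{ cone time}}(1-\delta e^{J_t}).
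\]
We know that $z_\beta\to z_0$. The remaining factor is a bounded function of $(X,\ell_1,\ldots,\ell_k)$. It is almost surely continuous for $\beta=0$, because $M$ is not an atom of the energy and the Brownian functionals in \eqref{cone} have no atoms. Lemma \ref{inv} gives convergence for each $k$, and hence weak convergence of the probability measures. Proposition \ref{moments} gives convergence of the moments.
\end{proof}

\begin{lem}\label{nondeg}
For small $\beta$, $s\in\cD(\beta)$ and $z=z_\beta$, we have $\chi>0$. Moreover, for $k\ge3$, the quantities $\Pv(\tau=1)$, $g_1$ and $g'_1+g'_2+g'_3$ are bounded below by a positive constant.
\end{lem}
\begin{proof}
Call a full block \emph{straight} if $sY_1>9/10$, $R_1-sY_1<1/5$ and $\|\ell_1\|^2<M$. A straight block is a cycle. In Case I a good block with $sY_1>0$ is straight. So the probability of being straight is positive for $\beta=0$ by Lemma \ref{badI}, and bounded below for small $\beta$ by Lemma \ref{inv}. Since $Y_1$ has no atoms for $\beta=0$, we get $\chi_0>0$, and so $\chi>0$ for small $\beta$. In Case II choose $x,x'$ in the support of the steps with $sx>0>sx'$. As $r\ge\beta$ and $m$ is large, the block whose steps all equal $x$ is straight, and so is the block obtained by changing its middle step to $x'$. Their displacements differ, so $\chi>0$.

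Since $z\ge1$, the bounds on $\Pv(\tau=1)$ and $g_1$ follow. Three straight blocks, with the third stopped after any number of steps, form an outgoing path with $\|\ell_1+\ell_2+\ell_3\|^2\le9M$. By Lemma \ref{decomp}, $z^3$ times the weight of all outgoing paths of that length is $\sum_{i\le3}u_{3-i}g_i'\le g_1'+g_2'+g_3'$. This gives the last bound.
\end{proof}

\begin{prop}\label{blockclt}
Let $k\to\infty$ along a sequence on which $s\in\cD(\beta)$, and either $\beta$ is fixed (and small in Case I) or we are in Case I and $\beta\to0$. Then $\liminf Q_n(sX(k)>0)>0$, and under $Q_n(\,\cdot\,|\,sX(k)>0)$,
\begin{equation}\label{Xclt}
 \left(\frac{sX(kt)-\nu kt}{\chi\sqrt k}\right)_{0\le t\le1}\Longrightarrow(B_t)_{0\le t\le1}.
\end{equation}
\end{prop}
\begin{proof}
We first check that $u_j-1/\mu\to0$ whenever $j\to\infty$ along the sequence. The power series $\sum_j\Pv(\tau>j)w^j$ has no zero in the closed unit disc, since $\Pv(\tau=1)>0$, and its reciprocal is $(1-w)\sum_ju_jw^j$. By Wiener's lemma the differences of $(u_j)$ are summable, and $u_j\to1/\mu$. If $\beta\to0$, then $(\Pv(\tau>j))_j$ converges in $\ell^1$ by Lemma \ref{conv}. Inversion is continuous in the Banach algebra $\ell^1$, so $u_j$ converges uniformly in $j$. This proves the claim.

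Next consider the concatenation of i.i.d.\ cycles. The variables $Y-\nu\tau$ are centered with variance $\mu\chi^2$, and they satisfy Lindeberg's condition by Proposition \ref{moments}. By the same proposition, in probability, the number of cycles in the first $kt$ blocks is $kt/\mu+o(k)$ uniformly in $t$, and the largest value of $\tau+\Delta$ among the first $k$ cycles is $o(\sqrt k)$. Donsker's theorem and a time change give \eqref{Xclt} for this path.

The same is true if the path is conditioned to have a renewal at $k$. Indeed, let $k'$ be the first renewal after $k-k^{3/4}$. Then $k-k'\to\infty$ in probability. On the cycles up to $k'$, the conditioned law has density $\ind{k'\le k}u_{k-k'}/u_k$, which tends to $1$ in probability. So the conditioning changes their law by $o(1)$ in total variation. The centered path oscillates by $o(\sqrt k)$ on $[k-k^{3/4},k]$ in probability, and this survives the conditioning because $u_k$ is bounded below.

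We now turn to $Q_n$. With $z=z_\beta$, \eqref{bounds} gives
\begin{equation}\label{Zn}
 1\le z^kZ_n\le C_1,\qquad Q_n(\text{no regeneration})\le Ae^{-\kappa k}+\rho_k\to0 .
\end{equation}
So, up to an event of vanishing probability, $\{sX(k)>0\}$ is the event in \eqref{renewal}. By Lemma \ref{nondeg} the sum in \eqref{renewal} is bounded below for large $k$, which proves the first assertion. Conditionally on this event, the lengths of the head and the tail are tight, because $\sum_iz^iN_i$ converges uniformly. Their diameters are then tight as well, because $W\le P$. Given the head and the tail, the rest of the path consists of i.i.d.\ cycles conditioned to have a renewal at the remaining length. Thus \eqref{Xclt} follows from the previous paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use Case I for small $\beta$, and Case II under Assumption \ref{expo}. Since $z_\beta=e^{rm}$ and $n\le km$, \eqref{Zn} gives $e^{rn}Z_n\le C_1$. If $s\notin\cD(\beta)$, then $u^s_j\to0$, and the sum in \eqref{renewal} tends to $0$ by dominated convergence. Together with \eqref{Zn}, this shows that $Q_n(\operatorname{sgn}S_n\in\cD(\beta))\to1$. For $s\in\cD(\beta)$, Proposition \ref{blockclt} gives the remaining assertions with
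\begin{equation}\label{formulas}
 v_s(\beta)=\frac{h}{m}\,\frac{\Ev[Y]}{\Ev[\tau]},\qquad\sigma_s(\beta)=\frac{h}{\sqrt m}\,\chi .
\end{equation}
For symmetric steps, reflection exchanges the cycles in the two directions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
We work in Case I. Proposition \ref{root} gives $mr(\beta)=\log z_\beta\to a^*T$, which is the first limit. For $\beta=0$, Proposition \ref{blockclt} shows that
\[
 \frac{|B_{kT}|-\nu_0b^*kT}{b^*T\chi_0\sqrt k}
\]
is asymptotically standard normal in the Edwards model. Comparing this with Theorem \ref{edwards} gives $\nu_0=1$ and $b^*\sqrt T\chi_0=c^*$. Since $h/m\sim b^*\sigma^{2/3}\beta^{1/3}$ and $h/\sqrt m\to b^*\sigma\sqrt T$, the other two limits follow from \eqref{formulas} and Lemma \ref{conv}. Finally, $n\beta_n^{2/3}\to\infty$ means that $k\to\infty$, so the last assertion is the case $\beta\to0$ of Proposition \ref{blockclt}.
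\end{proof}

\end{document}
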